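\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\rmkend}{\hfill$\clubsuit$}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exact Cancellation and a Growth Rate Sum Rule for the Hollingsworth Instability on Voronoi C-Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vector-invariant C-grid schemes can make a uniform flow linearly unstable. This Hollingsworth instability can be removed on rectangular grids, but only partial remedies are known on the Voronoi grids of global atmosphere and ocean models. In this work, we remove it on the regular hexagonal grid. We give an explicit, local, second order scheme that conserves energy and potential enstrophy, agrees with the TRiSK scheme when linearized at rest, and responds to a uniform flow by an exact Doppler shift, in both height and isopycnal coordinates.

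We then show that no remedy with a fixed stencil extends to general Voronoi grids. The tool is a sum rule: on any grid, the total growth rate of the gravity waves, integrated over the wave speed, equals an explicit squared norm of the failure of advection to conserve wave action. For almost every small periodic perturbation of the hexagonal grid, it follows that every energy conserving vector-invariant shallow water scheme with the standard gravity wave operator and a stencil smaller than the period is unstable at some Froude number. Under refinement, the growth rate is inversely proportional to the mesh size.
\end{abstract}

\section{Introduction}\label{Sec:intro}
Many atmosphere and ocean models discretize the horizontal dynamics on a C-grid, which stores mass in cells and normal velocities on cell faces. Quasi-uniform global models often use Voronoi cells, most of which are hexagons. On such grids the prevailing discretization is the TRiSK scheme \cite{TRSK09,RTKS10}, versions of which underlie MPAS \cite{Ska12,Rin13}, DYNAMICO \cite{Dub15} and ICON-IAP \cite{Gas13}.

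These schemes write the advection of momentum in \emph{vector-invariant} form,
\begin{equation}\label{Eq:Lamb}
 \vu\cdot\nabla\vu=\zeta\,\vu^\perp+\nabla K,\qquad \zeta=\nabla\times\vu,\qquad K=\tfrac12|\vu|^2,
\end{equation}
because it gives direct control of energy and potential vorticity. The two terms on the right are, however, discretized separately, and contributions that cancel in the continuum may survive on the grid. Hollingsworth, K{\aa}llberg, Renner and Burridge \cite{HKRB83} found that the residual can destabilize a uniform flow. The instability has since been documented in realistic ocean simulations \cite{Duc17} and on spherical grids \cite{PTB18}.

The difficulty is tied to vertical resolution. Each vertical mode of a stratified fluid behaves as a shallow layer with an \emph{equivalent depth} $H$ and wave speed $c=\sqrt{gH}$, and the slowest modes become slower as levels are added. A scheme must therefore tolerate a background velocity $U$ at every Froude number $|U|/c$. Energy conservation is of no help when $|U|>c$, since the energy of a perturbation is then indefinite.

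\subsection{Prior Work on the Hollingsworth Instability}\label{Subsec:Prior}
On rectangular grids the problem is understood. A modified kinetic energy was proposed in \cite{HKRB83}. Bell, Peixoto and Thuburn \cite{BPT17} proved that it stabilizes two classical energy and enstrophy conserving schemes (cf.\ \cite{AL81}) in height coordinates, and that these schemes are neutrally stable in isopycnal coordinates even without it.

On hexagonal grids, Gassmann \cite{Gas13} reduced the cancellation error by blending kinetic energies defined on hexagons and on triangles. She later proposed a vorticity flux built from the four rhombi next to an edge \cite{Gas18}, which performs well in baroclinic wave tests. Separately, Eldred and Randall \cite{ER17}, extending Salmon's Hamiltonian approach \cite{Sal04}, obtained schemes on polygonal grids that conserve both energy and potential enstrophy. To our knowledge, no hexagonal scheme with both invariants has been shown to be free of the instability.

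On irregular grids the evidence is numerical. Peixoto, Thuburn and Bell \cite{PTB18} exhibited instabilities of this kind in spherical shallow water models at small depth. In their account of TRiSK-type schemes, Eldred and Bauer \cite[\S1]{EB22} describe the known remedies as alleviating the instability, and state that a general prescription for avoiding it ``has yet to be found.'' They hope for one that keeps the conservation properties and applies to arbitrary grid geometries.

\subsection{Contributions and Outline of the Paper}\label{Subsec:Contrib}
We answer this question for schemes with the standard Voronoi gravity wave operator. The answer depends on the grid.
\begin{enumerate}
\item On the regular hexagonal grid, the instability can be removed exactly while conserving both energy and potential enstrophy (Theorem~\ref{Thm:Hex}).
\item On any Voronoi grid, a sum rule gives a necessary and sufficient condition for the non-rotating gravity waves to be stable at all Froude numbers (Theorem~\ref{Thm:Sum}). For TRiSK, it gives a lower bound on the growth rate that is computed from the local geometry (Corollary~\ref{Cor:TRiSK}).
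\item For any prescribed stencil radius, there are grids arbitrarily close to the regular one on which no scheme meets this condition, and such grids are generic (Theorem~\ref{Thm:NoGo}). Hence there is no general prescription.
\end{enumerate}
All results concern semi-discrete schemes on the $f$-plane.

We define the class of schemes in \S\ref{Sec:Schemes} and linearize it in \S\ref{Sec:Background}. The hexagonal scheme appears in \S\ref{Sec:Hex} and the results for irregular grids in \S\ref{Sec:Irregular}. The three theorems are proved in the Appendices.

\section{The Shallow Water Equations on a C-Grid}\label{Sec:Schemes}
With depth $h$, gravity $g$ and constant Coriolis parameter $f$, the rotating shallow water equations read
\begin{equation}\label{Eq:SWE}
 h_t+\nabla\cdot(h\vu)=0,\qquad \vu_t+q\,(h\vu)^\perp+\nabla(K+gh)=0,\qquad q=\frac{\zeta+f}{h},
\end{equation}
where $\perp$ is counterclockwise rotation by a right angle. We describe the grid in \S\ref{Subsec:Grid} and the discretizations of \eqref{Eq:SWE} in \S\ref{Subsec:Class}.

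\subsection{Grid and Difference Operators}\label{Subsec:Grid}
Take a Voronoi tessellation of a flat torus with $n$ nodes $x_i$. Its Delaunay triangulation has oriented edges $e$ and triangles $\nu$. An edge has length $d_e$ and is dual to a cell face of length $l_e>0$. The triangles are in bijection with the cell corners. Let $A$ and $B$ be the diagonal matrices of cell and triangle areas, and set
\[
 M=\mathrm{diag}(l_e/d_e),\qquad R_{\nu i}=|\nu\cap\text{cell }i|/A_i .
\]
Thus $RA\one=B\one$, where $\one$ is the constant vector.

The unknowns are the depths $h_i$ and the circulations $v_e\approx\int_e\vu\cdot dx$. The gradient is $(D\phi)_e=\phi_j-\phi_i$ for an edge from $i$ to $j$. The curl $(Cv)_\nu$ is the counterclockwise circulation around $\nu$, so that $CD=0$. If $F_e$ is a flux through the face dual to $e$, in the direction of $e$, then $-(D^TF)_i$ is the outflow from cell $i$. Likewise, $(C^Tq)_e$ is the value of $q$ to the left of $e$ minus its value to the right.

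\subsection{Conservative Vector-Invariant Schemes}\label{Subsec:Class}
Following \cite{Sal04,ER17}, a scheme is determined by a kinetic energy $K$ and a vorticity flux $Q$:
\begin{subequations}\label{Eq:Scheme}
\begin{gather}
 A\dot h=D^TF,\qquad \dot v=-Q(q)F-D\big(K(v)+gh\big),\\
 F=\sum_iA_ih_i\nabla K_i(v),\qquad q_\nu=\frac{(Cv)_\nu+fB_\nu}{(RAh)_\nu}.
\end{gather}
\end{subequations}
We always assume the first two of the following conditions.
\begin{itemize}
\item[(C1)] Each $K_i$ is a quadratic form in $v$, and $\sum_iA_iK_i(v)=\frac12v^TMv$.
\item[(C2)] $Q(q)$ is a skew-symmetric matrix that depends linearly on $q$.
\item[(C3)] $Q(q)C^Tq=\frac12DR^T(q^2)$ for every $q$, where the square is taken entrywise.
\end{itemize}
Condition (C1) fixes the gravity wave operator to be the standard one. It holds for the TRiSK kinetic energy
\begin{equation}\label{Eq:K0}
 K_i^0(v)=\frac1{4A_i}\sum_{e\ni i}M_ev_e^2,
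\end{equation}
and for any local average of $K^0$ that preserves the area-weighted sum.

\begin{remark}[Conservation laws]
Mass is always conserved. For the energy $E=\sum_iA_i(h_iK_i+\frac12gh_i^2)$ and the potential enstrophy $Z=\frac12\sum_\nu(RAh)_\nu q_\nu^2$, differentiation gives
\[
 \dot E=-F^TQ(q)F,\qquad \dot Z=F^T\big[Q(q)C^Tq-\tfrac12DR^T(q^2)\big].
\]
Hence (C2) conserves $E$, and (C3) conserves $Z$. Write $W=Q(\one)$ for the Coriolis operator. Linearizing (C3) at $q=\one$ and transposing yields
\begin{equation}\label{Eq:PVcomp}
 CW=-RD^T,
\end{equation}
which is the condition for steady geostrophic modes \cite{TRSK09}.\rmkend
\end{remark}

\section{Mathematical Background for the Stability Problem}\label{Sec:Background}
The background state has constant depth $H$ and constant velocity $U$, so that $\bar v_e=U\cdot(x_j-x_i)$. Then $C\bar v=0$. Also $D^TM\bar v=0$, because $M\bar v$ is the exact flux of $U$ through the faces. This state is held steady by a time-independent force in the momentum equation, which does not enter the linearization. When $f=0$ the force is a gradient, i.e., a bottom topography.

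Advection by $U$ enters through three operators,
\begin{equation}\label{Eq:KVa}
 (\mK v)_i=\nabla K_i(\bar v)\cdot v,\qquad \mV z=Q(B^{-1}z)M\bar v,\qquad a=\mK D .
\end{equation}
Functions on nodes carry the inner product $\langle\phi,\psi\rangle=\phi^TA\psi$, and $a^*=A^{-1}a^TA$ is the adjoint of $a$. By (C1), $\mK^TA\one=M\bar v$, and therefore
\begin{equation}\label{Eq:aone}
 a\one=0,\qquad a^*\one=0 .
\end{equation}
From now on $(v,h)$ denotes the perturbation. The background flux is $HM\bar v$, and the perturbations of $F$ and $q$ are $HMv+\mK^TAh$ and $(HB)^{-1}(Cv-\frac fHRAh)$. The linearization of \eqref{Eq:Scheme} is thus the case $\theta=1$ of
\begin{subequations}\label{Eq:Lin}
\begin{align}
 \dot v&=-(D\mK+\mV C)v-fWMv-gDh-\theta\,\frac fH\big(W\mK^T-\mV R\big)Ah,\\
 \dot h&=a^*h+HA^{-1}D^TMv .
\end{align}
\end{subequations}
This case describes a shallow layer, or one vertical mode of an \emph{isopycnal} model.

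In \emph{height} coordinates the vorticity flux carries no variable layer thickness. Separation into vertical modes as in \cite{HKRB83,BPT17} then gives \eqref{Eq:Lin} with $\theta=0$ and with $gh$ as the pressure, provided that buoyancy is advected by the operator $-a^*$. For $K^0$, and for the scheme of \S\ref{Sec:Hex}, this is the usual centered advection. The case $\theta=0$ is the original setting of \cite{HKRB83}.

We call \eqref{Eq:Lin} \emph{unstable} if it has an eigenvalue with positive real part.

\section{A Stable Scheme on the Regular Hexagonal Grid}\label{Sec:Hex}
Let the nodes form a triangular lattice with spacing $d$. Orient the edges along the unit vectors $t_1=(1,0)$, $t_2=(-\frac12,\frac{\sqrt3}2)$ and $t_3=-t_1-t_2$. Then $A_i=\frac{\sqrt3}2d^2$, $B_\nu=\frac{\sqrt3}4d^2$, $M_e=1/\sqrt3$, and $R_{\nu i}=\frac16$ when $i$ is a vertex of $\nu$. The scheme is defined by the next two formulas.

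\begin{itemize}
\item \emph{Kinetic energy.} Let $z=Cv$. Let $w_{\nu i}$ be the circulation along the side of $\nu$ opposite to the vertex $i$, traversed counterclockwise. Set
\begin{equation}\label{Eq:K}
 K_i(v)=\frac1{6d^2}\sum_{e\ni i}v_e^2+\frac1{18d^2}\sum_{\nu\ni i}z_\nu\,(3w_{\nu i}-z_\nu).
\end{equation}
The first term is $K_i^0$.

\item \emph{Vorticity flux.} The hexagon corners split into two classes, according to whether their Delaunay triangle points up or down. Each class is itself a triangular lattice, and we call the elementary triangles of these two lattices \emph{auxiliary}. An auxiliary triangle either is inscribed in a hexagon or surrounds a corner.

Adjacent corners $\beta,\gamma$ of one class are joined by a unique path of two faces. Let $F_{\beta\gamma}$ be the flux through this path, from left to right as one walks from $\beta$ to $\gamma$. For an auxiliary triangle $\tau$ with counterclockwise vertices $\alpha,\beta,\gamma$, write $F_\alpha=F_{\beta\gamma}$, $F_\beta=F_{\gamma\alpha}$ and $F_\gamma=F_{\alpha\beta}$. Define $Q$ by
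\begin{equation}\label{Eq:Q}
 G^TQ(q)F=\frac1{24}\sum_\tau\ \sum_{\rm cyc}(q_\alpha+q_\beta)\big(F_\alpha G_\beta-F_\beta G_\alpha\big)
\end{equation}
for all fluxes $F$ and $G$. The inner sum is over the cyclic permutations of $(\alpha,\beta,\gamma)$.
\end{itemize}

Let $T_k$ be translation by $dt_k$, acting on functions on nodes, edges or triangles, and put $U_k=U\cdot t_k$. The centered approximation of $U\cdot\nabla$ is
\begin{equation}\label{Eq:aU}
 a_U=\frac1{3d}\sum_{k=1}^3U_k\,(T_k-T_k^{-1}).
\end{equation}

\begin{theorem}\label{Thm:Hex}
The scheme \eqref{Eq:Scheme} defined by \eqref{Eq:K}--\eqref{Eq:Q} has the following properties.
\begin{enumerate}
\item[(a)] It satisfies (C1)--(C3) and is second order consistent with \eqref{Eq:SWE}. Its Coriolis operator $W$ is that of \cite{Thu08,TRSK09}.
\item[(b)] For every $U$,
\begin{equation}\label{Eq:Cancel}
 a=a_U,\qquad D\mK+\mV C=a_U,\qquad W\mK^T=\mV R .
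\end{equation}
\item[(c)] For all $U$, $f$, $g>0$, $H>0$ and $\theta\in\{0,1\}$, the linearization \eqref{Eq:Lin} is
\begin{equation}\label{Eq:Doppler}
 \dot v+a_Uv=-fWMv-gDh,\qquad \dot h+a_Uh=HA^{-1}D^TMv .
\end{equation}
It conserves the positive definite quantity $Hv^TMv+gh^TAh$.
\end{enumerate}
\end{theorem}
The proof is given in Appendix~\ref{App:Hex}.

The second identity in \eqref{Eq:Cancel} is the exact discrete form of \eqref{Eq:Lamb}, linearized about $U$. Since $a_U$ commutes with the right-hand side of \eqref{Eq:Doppler}, every mode with wavenumber $\xi$ has its frequency at rest, shifted by $\frac2{3d}\sum_kU_k\sin(d\,\xi\cdot t_k)$. This includes the computational modes of the hexagonal grid. The conserved norm also excludes transient and algebraic growth.

\begin{remark}[Relation to earlier schemes]
The idea of restoring the cancellation by changing $K$ is from \cite{HKRB83}. Formula \eqref{Eq:K} uses the same twelve edges as the blend in \cite{Gas13}, but the added term is a product of vorticity and velocity. For divergence-free fluxes, \eqref{Eq:Q} is an average of two triangular lattice Jacobians of the type introduced in \cite{SAM68}.\rmkend
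\end{remark}

\begin{remark}[Positivity of the kinetic energy]
A single $K_i$ can be negative, but the total is positive for moderate variations of depth. Let $i,j,k$ be the vertices of $\nu$ and $\bar h_\nu$ their mean depth. Then
\[
 \sum_iA_ih_iK_i=\frac1{4\sqrt3}\sum_\nu\ \sum_{\rm cyc}\Big[\tfrac12(h_j+h_k)w_{\nu i}^2+z_\nu(h_i-\bar h_\nu)w_{\nu i}\Big].
\]
Suppose that the three depths lie in $[h_-,h_+]$. The vector $(h_i-\bar h_\nu)_i$ is orthogonal to $(1,1,1)$ and has length at most $\sqrt{2/3}\,(h_+-h_-)$. The inner sum is therefore at least $\big(h_--(h_+-h_-)/\sqrt2\big)\sum_iw_{\nu i}^2$. So the kinetic energy is positive definite whenever neighboring depths differ by a factor less than $1+\sqrt2$.\rmkend
\end{remark}

\section{Instability on Irregular Grids}\label{Sec:Irregular}
We now allow any scheme satisfying (C1)--(C2). The sum rule is stated in \S\ref{Subsec:Sum}, and \S\ref{Subsec:NoGo} uses it to rule out a general remedy.

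\subsection{A Sum Rule for the Growth Rates}\label{Subsec:Sum}
Let $f=0$, so that $\theta$ plays no role. The gravity waves are the perturbations with $v=D\phi$ and $\langle\one,h\rangle=0$. They form an invariant subspace of \eqref{Eq:Lin}, on which
\begin{equation}\label{Eq:Grav}
 \dot\phi=-a\phi-gh,\qquad \dot h=a^*h+H\Lambda\phi,\qquad \Lambda=A^{-1}D^TMD,
\end{equation}
with $\phi$ taken modulo constants. Set $\Omega=\Lambda^{1/2}$. Let $\psi_1,\dots,\psi_{n-1}$ be real orthonormal eigenvectors for its positive eigenvalues $\omega_1\le\dots\le\omega_{n-1}$.

For fixed $U$, the eigenvalues $\lambda$ of \eqref{Eq:Grav} depend on $g$ and $H$ only through $c=\sqrt{gH}$. Counting them with multiplicity, define the total growth rate
\[
 \Gamma(c)=\sum_\lambda\max(\re\lambda,0).
\]

\begin{theorem}[Sum rule]\label{Thm:Sum}
On every Voronoi grid, and for every scheme satisfying (C1)--(C2),
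\begin{equation}\label{Eq:SumRule}
 \int_0^\infty\Gamma(c)\,dc=\frac\pi8\sum_{k,l=1}^{n-1}\frac{\big\langle\psi_k,(\Omega a+a^*\Omega)\psi_l\big\rangle^2}{\omega_k\omega_l(\omega_k+\omega_l)} .
\end{equation}
In particular, \eqref{Eq:Grav} has no growing mode for any $c>0$ if and only if
\begin{equation}\label{Eq:Action}
 \Omega a+a^*\Omega=0 .
\end{equation}
\end{theorem}

The vorticity flux $Q$ does not appear in \eqref{Eq:SumRule}, so no choice of $Q$ can remove this instability. Condition \eqref{Eq:Action} says that \eqref{Eq:Grav} conserves the \emph{wave action} $H\langle\phi,\Omega\phi\rangle+g\langle h,\Omega^{-1}h\rangle$.

For the TRiSK kinetic energy, the sum rule gives a bound by local quantities. Let $\|T\|_F^2=\sum_{i,j}A_iA_j^{-1}T_{ij}^2$ be the squared Hilbert--Schmidt norm of an operator on nodes.

\begin{corollary}\label{Cor:TRiSK}
Let $K=K^0$, $U\ne0$ and $c_0=(2\max_iK_i^0(\bar v))^{1/2}$. For some $c\in(0,c_0)$, the system \eqref{Eq:Grav} has an eigenvalue with
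\begin{equation}\label{Eq:Lower}
 \re\lambda\ \ge\ \frac{\pi\,\|\Lambda a-a\Lambda\|_F^2}{64\,n\,c_0\,\omega_{n-1}^5}.
\end{equation}
\end{corollary}
Both results are proved in Appendix~\ref{App:Sum}.

On a shape-regular grid of spacing $d$, one has $c_0=O(|U|)$ and $\omega_{n-1}=O(1/d)$, and the entries of $\Lambda a-a\Lambda$ have natural size $|U|/d^3$. If a fixed fraction of the rows contain an entry of that size, then \eqref{Eq:Lower} is of order $|U|/d$. Refinement then makes the instability faster.

\begin{remark}[Origin of the sum rule]
The growing modes come from collisions of waves with opposite energy signs, as in Krein's theory (see \cite{KM14}). The proof of \eqref{Eq:SumRule} does not locate these collisions. It uses a dispersion relation in the complex variable $c$, similar in spirit to the one that Bender and Wu \cite{BW73} used to relate decay rates to perturbation coefficients.\rmkend
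\end{remark}

\subsection{No Local Remedy on Generic Grids}\label{Subsec:NoGo}
Let $\LL$ be the triangular lattice of \S\ref{Sec:Hex} with $d=1$. Move each node $x\in\LL$ to $x+\sigma(x)$, where the displacement $\sigma$ is $N\LL$-periodic and is viewed as a point of $\mathbb R^{2N^2}$. For small $\sigma$ the Delaunay triangulation keeps its connectivity, and we label the nodes by $\LL$. An $N\LL$-periodic scheme on this grid defines a scheme on each torus $\mathbb R^2/mN\LL$, $m\ge1$.

We say that a scheme has \emph{radius} $r$ if $K_i$ involves only edges whose endpoints are within graph distance $r$ of $i$. The coefficients may depend on the whole grid in any way.

\begin{theorem}\label{Thm:NoGo}
Let $r\ge1$ and $N\ge2r+7$. There are a ball $\mathcal N\subset\mathbb R^{2N^2}$ about the origin and a set $\mathcal Z\subset\mathcal N$ of measure zero with the following property. Let $\sigma\in\mathcal N\setminus\mathcal Z$ and $U\ne0$, and take any $N\LL$-periodic scheme of radius $r$ that satisfies (C1)--(C2).
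\begin{enumerate}
\item[(a)] There are $m\ge1$ and $c>0$ such that \eqref{Eq:Lin} with $f=0$ and $gH=c^2$ is unstable on $\mathbb R^2/mN\LL$.
\item[(b)] Fix such $m$, $g$ and $H$, and fix any $f$ and $\theta\in\{0,1\}$. Shrink the grid, the scheme and the torus by a factor $d$. Then there is $\kappa>0$ such that \eqref{Eq:Lin} has an eigenvalue with $\re\lambda\ge\kappa/d$ for all small $d$.
\end{enumerate}
The displacement that moves one node per period by $\epsilon t_1$ belongs to $\mathcal N\setminus\mathcal Z$ for all small $\epsilon\ne0$.
\end{theorem}
The proof is given in Appendix~\ref{App:NoGo}.

Theorem~\ref{Thm:NoGo} assumes neither consistency nor conservation of potential enstrophy. The scheme of \S\ref{Sec:Hex} has radius one, so $\sigma=0$ belongs to $\mathcal Z$. Stability is thus attainable on the regular grid, and is lost for all schemes of radius $r$ once a single node in each period is moved.

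\section{Discussion and Conclusions}
Two mechanisms have been separated. On the regular hexagonal grid, the Hollingsworth instability comes from a mismatch between the kinetic energy and the vorticity flux, and \eqref{Eq:K}--\eqref{Eq:Q} remove it without giving up either invariant. On an irregular grid, gravity waves also scatter off the grid itself. Energy conservation turns this scattering into growth when the flow is fast enough, and no choice of $K$ and $Q$ with a fixed stencil can prevent it. The right-hand side of \eqref{Eq:SumRule} measures the growth that remains, and so could serve as an objective for optimizing grids and kinetic energies.

Several matters are not covered. Theorem~\ref{Thm:NoGo} does not apply to dissipative schemes, to other gravity wave operators than the one fixed by (C1), or to height coordinate models whose buoyancy advection differs from $-a^*$. We have not treated triangular C-grids, the sphere, time discretization or nonlinear stability, and we report no numerical experiments.

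\appendix
\section{Proof of Theorem~\ref{Thm:Hex}}\label{App:Hex}
Except in Step 7 we scale to $d=1$. All operators are local and invariant under lattice translations, so it suffices to prove the identities on the infinite grid, with finitely supported test fluxes $G$. The formulas \eqref{Eq:K}--\eqref{Eq:Q} are also invariant under the rotations that preserve the grid.

\begin{proof}
\emph{Step 1: Conditions (C1) and (C2).} Since $\sum_{i\in\nu}w_{\nu i}=z_\nu$, we have $\sum_{i\in\nu}(3w_{\nu i}-z_\nu)=0$. The second term of \eqref{Eq:K} therefore drops out of $\sum_iA_iK_i$, and (C1) follows from \eqref{Eq:K0}. Condition (C2) is clear from \eqref{Eq:Q}.

\medskip\noindent
\emph{Step 2: Condition (C3).} Collect the terms of \eqref{Eq:Q} by $G_\alpha$:
\begin{equation}\label{Eq:Qrow}
 G^TQ(q)F=\frac1{24}\sum_\tau\sum_{\rm cyc}G_\alpha\big[(q_\alpha+q_\gamma)F_{\alpha\beta}-(q_\alpha+q_\beta)F_{\gamma\alpha}\big].
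\end{equation}
For $F=C^Tq$ we have $F_{\alpha\beta}=q_\beta-q_\alpha$, and the bracket equals
\[
 2(q_\beta q_\gamma-q_\alpha^2)=2(q_\beta^2+q_\beta q_\gamma+q_\gamma^2)-2(q_\alpha^2+q_\beta^2+q_\gamma^2).
\]
The first term is symmetric in $\beta$ and $\gamma$. Since $G_{\beta\gamma}=-G_{\gamma\beta}$, it cancels between the two auxiliary triangles that share this side.

The second term multiplies $G_\alpha+G_\beta+G_\gamma$. This sum is zero if $\tau$ surrounds a corner, and is $-(D^TG)_i$ if $\tau$ is inscribed in cell $i$. The two triangles inscribed in a cell use each of its six corners once. Hence
\[
 G^TQ(q)C^Tq=\frac1{12}\sum_i(D^TG)_i\sum_{\nu\ni i}q_\nu^2=\tfrac12\,G^TDR^T(q^2).
\]

\medskip\noindent
\emph{Step 3: The Coriolis operator.} Write $F_\alpha\wedge G_\beta=F_\alpha G_\beta-F_\beta G_\alpha$, and set $q=\one$ in \eqref{Eq:Q}. Number the outflows $F_k$ of a hexagon counterclockwise modulo 6. Its two inscribed triangles contribute
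\[
 \frac1{12}\sum_k(F_k+F_{k+1})\wedge(G_{k+2}+G_{k+3})=\frac1{12}\sum_k\big(F_k\wedge G_{k+1}+2F_k\wedge G_{k+2}\big),
\]
because $\sum_kF_k\wedge G_{k+3}=0$.

For the triangle around a corner $o$, we have $F_\alpha=F_{o\gamma}-F_{o\beta}$. Each of its three terms $F_\alpha\wedge G_\beta$ then equals $\sum_{\rm cyc}F_{o\alpha}\wedge G_{o\beta}$. This is the sum of $F_k\wedge G_{k+1}$ over the three pairs of faces that meet at $o$. In total,
\[
 G^TWF=\sum_{\rm cells}\sum_k\big(\tfrac13F_k\wedge G_{k+1}+\tfrac16F_k\wedge G_{k+2}\big).
\]
The weights $\frac13,\frac16,0$ are those of \cite{Thu08,TRSK09}.

\medskip\noindent
\emph{Step 4: The operator $\mV$.} Let $F=M\bar v$, and identify corners with their positions. Then $F_{\alpha\beta}=U\times(\beta-\alpha)$. Consider a side $\beta\gamma$, with apex $\alpha$ on its left and apex $\alpha'=\beta+\gamma-\alpha$ on its right. We have $F_{\alpha'\gamma}=-F_{\alpha\beta}$ and $F_{\beta\alpha'}=-F_{\gamma\alpha}$. By \eqref{Eq:Qrow}, the coefficient of $G_{\beta\gamma}$ in $G^TQ(p)F$ is
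\begin{equation}\label{Eq:Side}
 \frac{F_{\alpha\beta}-F_{\gamma\alpha}}{24}\,(p_\alpha+p_{\alpha'}+p_\beta+p_\gamma),
 \qquad F_{\alpha\beta}-F_{\gamma\alpha}=U\times(\alpha'-\alpha)=-\sqrt3\,U\cdot(\gamma-\beta).
\end{equation}

By symmetry it is enough to verify the second identity of \eqref{Eq:Cancel} on the edge $e$ from $(-\frac12,0)$ to $(\frac12,0)$, for every $U$. With $\rho=1/(2\sqrt3)$, label five upward triangles by their centers,
\[
 \nu_0=(0,\rho),\quad \nu_1=(1,\rho),\quad \nu_2=(-1,\rho),\quad \nu_3=(\tfrac12,-2\rho),\quad \nu_4=(-\tfrac12,-2\rho).
\]
The points $-\nu_m$ are centers of downward triangles. Write $\hat z_m=z(\nu_m)+z(-\nu_m)$.

The face dual to $e$ runs from $-\nu_0$ to $\nu_0$, and lies on the paths of four sides:
\begin{itemize}
\item the side from $\nu_3$ to $\nu_0$, with direction $t_2$ and apexes $\nu_1,\nu_4$;
\item the side from $\nu_4$ to $\nu_0$, with direction $-t_3$ and apexes $\nu_2,\nu_3$;
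\item the sides from $-\nu_0$ to $-\nu_3$ and to $-\nu_4$, with the same two directions and the reflected apexes.
\end{itemize}
Taking $p=B^{-1}z=4z/\sqrt3$ in \eqref{Eq:Side} gives
\begin{equation}\label{Eq:V}
 (\mV z)_e=\tfrac16\big[U_3(\hat z_0+\hat z_2+\hat z_3+\hat z_4)-U_2(\hat z_0+\hat z_1+\hat z_3+\hat z_4)\big].
\end{equation}
Taking $p=\one$ gives $(WM\bar v)_e=(U_3-U_2)/\sqrt3=U^\perp\cdot t_1$, so $W$ is exact on uniform flows.

\medskip\noindent
\emph{Step 5: The first two identities in \eqref{Eq:Cancel}.} Split $\mK=\mK^0+\mK^1$ according to the two terms of \eqref{Eq:K}. Let $\delta_k$ and $m_k$ be the difference and the average between the points $x\pm t_k/2$. Let $v^{(k)}$ be the values of $v$ on the edges of direction $t_k$, placed at their midpoints. Since $C\bar v=0$,
\[
 \mK^0v=\frac23\sum_kU_km_kv^{(k)},\qquad (\mK^1v)_i=\frac16\sum_{\nu\ni i}\bar w_{\nu i}\,z_\nu,\qquad z=Cv,
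\]
where $\bar w_{\nu i}$ is $w_{\nu i}$ evaluated at $\bar v$. As $CD=0$, we get $a=\mK^0D=\frac23\sum_kU_km_k\delta_k=a_U$.

On edges of direction $t_1$,
\[
 a_Uv-D\mK^0v=\tfrac23\Big[U_3m_3\big(\delta_3v^{(1)}-\delta_1v^{(3)}\big)-U_2m_2\big(\delta_1v^{(2)}-\delta_2v^{(1)}\big)\Big].
\]
The inner parentheses are counterclockwise circulations around rhombi, each made of two triangles. (These four rhombi also appear in \cite{Gas18}.) At $e$, the average $m_3$ involves the triangles $\pm\nu_0,\pm\nu_4$, and $m_2$ involves $\pm\nu_0,\pm\nu_3$. Thus
\begin{equation}\label{Eq:Res}
 (a_Uv-D\mK^0v)_e=\tfrac13\big[U_3(\hat z_0+\hat z_4)-U_2(\hat z_0+\hat z_3)\big].
\end{equation}

At the node $(\frac12,0)$, the upward triangles $\nu_0,\nu_1,\nu_3$ have $\bar w=U_3,U_2,U_1$, respectively. At the node $(-\frac12,0)$, the same values belong to $\nu_2,\nu_0,\nu_4$. Reflection through the origin exchanges the two nodes and changes the sign of $\bar w$. Therefore
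\begin{equation}\label{Eq:DK1}
 (D\mK^1v)_e=\tfrac16\big[U_3(\hat z_0-\hat z_2)+U_2(\hat z_1-\hat z_0)+U_1(\hat z_3-\hat z_4)\big].
\end{equation}
Substituting $U_1=-U_2-U_3$ shows that the sum of \eqref{Eq:V} and \eqref{Eq:DK1} is \eqref{Eq:Res}. This proves $D\mK+\mV C=a_U$.

\medskip\noindent
\emph{Step 6: The third identity in \eqref{Eq:Cancel}, and part (c).} Assume $U\ne0$, as otherwise there is nothing to prove. Every operator here is a matrix of Laurent polynomials in $T_1,T_2$, and $a_U$ is a nonzero scalar that commutes with all of them. Moreover, $YC=0$ implies $Y=0$ for such an operator $Y$. Indeed, each row of $Y$ is then a finitely supported element of $\ker C^T$, and $\ker C^T$ consists of the constants.

Multiplying $D\mK+\mV C=a_U$ on the left by $C$ and by $\mK$ gives $C\mV C=a_UC$ and $\mK\mV C=0$. Hence $C\mV=a_U$ and $\mK\mV=0$.

Put $\Xi=W\mK^T-\mV R$. By \eqref{Eq:PVcomp} and $a_U^T=-a_U$,
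\[
 C\Xi=-Ra_U^T-a_UR=0,\qquad \mK\Xi=\mK W\mK^T .
\]
The last operator is a skew-symmetric convolution on the nodes. Rotation by $\pi$ about a node commutes with $W$, and anticommutes with $\mK$ because it reverses $\bar v$. So this convolution has an even kernel, and it is also symmetric. It therefore vanishes.

Now $a_U\Xi=D\mK\Xi+\mV C\Xi=0$. Laurent polynomials have no zero divisors, so $\Xi=0$. This completes (b).

Inserting \eqref{Eq:Cancel} and $a^*=-a_U$ into \eqref{Eq:Lin} gives \eqref{Eq:Doppler}. The matrices $A$ and $M$ are multiples of the identity, and $a_U$ and $W$ are skew-symmetric. Hence $Hv^TMv+gh^TAh$ is conserved.

\medskip\noindent
\emph{Step 7: Consistency.} Take smooth fields $\vu$ and $h>0$, and set $h_i=h(x_i)$ and $v_e=\int_e\vu\cdot dx$. Center the stencil at a point $x$. Then $v_e/d$, $z_\nu/d^2$ and $q_\nu$ extend to smooth functions of $(x,d)$ across $d=0$. The same follows for
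\[
 K_i\ \text{ with $x$ at a node},\qquad F_e/l_e\ \text{ and }\ (Q(q)F)_e/d\ \text{ with $x$ at the midpoint of $e$}.
\]
The second term of \eqref{Eq:K} contributes $O(d)$ to $K_i$ and to $F_e/l_e$, and $W$ is exact on uniform flows. For an edge of direction $t_k$, the three values at $d=0$ are therefore $\frac12|\vu|^2$, $h\vu\cdot t_k$ and $q(h\vu)^\perp\cdot t_k$.

Replacing $d$ by $-d$ rotates the stencil by $\pi$ about $x$, which leaves the scheme unchanged. So the three functions are even in $d$, and each differs from its limit by $d^2$ times a smooth function. The remaining operations in \eqref{Eq:Scheme} are centered differences, and the truncation error is $O(d^2)$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Sum} and Corollary~\ref{Cor:TRiSK}}\label{App:Sum}
We first prove the sum rule for a general matrix pencil.

\begin{lemma}\label{Lem:Pencil}
Let $X$ and $S$ be Hermitian matrices, with $X$ invertible. Let $z_k$ be orthonormal eigenvectors of $X$ with eigenvalues $\mu_k$, and put $S_{kl}=z_k^*Sz_l$. Define $\Gamma(s)=\sum\max(\im w,0)$, summed over the eigenvalues $w$ of $X(sI+S)$. Then $\Gamma$ is continuous, it vanishes for real $s$ with $|s|>\|S\|$, and
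\begin{equation}\label{Eq:Pencil}
 \int_{\mathbb R}\Gamma(s)\,ds=\pi\sum_{\mu_k>0>\mu_l}\frac{\mu_k|\mu_l|}{\mu_k+|\mu_l|}\,|S_{kl}|^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Eigenvalues depend continuously on $s$, so $\Gamma$ is continuous on $\mathbb C$. If $X(sI+S)z=wz$ with $z\ne0$, then
\[
 s|z|^2+z^*Sz=w\,z^*X^{-1}z .
\]
For real $|s|>\|S\|$ the left side is real and nonzero, so $w$ is real. For $\im s>0$ the left side is not real, so $w$ is not real. Let $\Phi(s)$ be the sum of the eigenvalues in the upper half plane. Since no eigenvalue meets the real axis, $\Phi$ is holomorphic for $\im s>0$, and $\im\Phi=\Gamma$ there.

\medskip\noindent
\emph{Step 2.} Put $V=XS$, so that $V_{kl}=\mu_kS_{kl}$. Take a contour in the right half plane that encloses the positive $\mu_k$. For small $|\epsilon|$, the sum of the eigenvalues of $X+\epsilon V$ inside it is holomorphic in $\epsilon$. Write this sum as $\phi_0+\phi_1\epsilon+\phi_2\epsilon^2+\cdots$. Expanding the resolvent \cite[Chapter~II, \S2]{Kato} shows that $\phi_0=\sum_{\mu_k>0}\mu_k$ and $\phi_1=\sum_{\mu_k>0}\mu_kS_{kk}$, which are real, and that
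\[
 \phi_2=\frac1{4\pi i}\oint\tr\Big[\big((wI-X)^{-1}V\big)^2\Big]dw=\sum_{\mu_k>0>\mu_l}\frac{\mu_k\mu_l|S_{kl}|^2}{\mu_k-\mu_l}.
\]
Take $\epsilon=1/s$ with $s=iy$ and $y$ large. The enclosed eigenvalues, multiplied by $s$, are then exactly the eigenvalues of $X(sI+S)$ in the upper half plane. By the identity theorem,
\[
 \Phi(s)=\phi_0s+\phi_1+\phi_2/s+O(|s|^{-2})\qquad\text{for $\im s>0$ and $|s|$ large.}
\]

\medskip\noindent
\emph{Step 3.} The function $\Gamma(s)-\phi_0\im s$ is therefore bounded and harmonic in the upper half plane, and continuous up to the real axis. It equals the Poisson integral of its boundary values. At $s=iy$ this gives
\[
 -\frac{\phi_2}y+O(y^{-2})=\frac1\pi\int_{\mathbb R}\frac{y\,\Gamma(s)}{s^2+y^2}\,ds .
\]
The integrand has compact support. Multiplying by $y$ and letting $y\to\infty$ yields \eqref{Eq:Pencil}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Sum}]
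By \eqref{Eq:aone}, both $a$ and $a^*$ preserve the functions of mean zero, on which $\Omega$ is invertible. In the variables $(\sqrt H\,\Omega\phi,\ \sqrt g\,h)$, the matrix of \eqref{Eq:Grav} is $J(cI+S)$, where
\[
 J=\begin{pmatrix}0&-\Omega\\ \Omega&0\end{pmatrix},\qquad S=\begin{pmatrix}0&b^*\\ b&0\end{pmatrix},\qquad b=a\Omega^{-1}.
\]
Apply Lemma~\ref{Lem:Pencil} with $X=iJ$. Then $w=i\lambda$, so the two definitions of $\Gamma$ agree. The eigenvectors of $X$ are $z_k^\pm=(\psi_k,\pm i\psi_k)/\sqrt2$, with eigenvalues $\pm\omega_k$, and
\[
 |(z_k^+)^*Sz_l^-|=\tfrac12\big|\langle\psi_k,(b+b^*)\psi_l\rangle\big|=\frac{|\langle\psi_k,(\Omega a+a^*\Omega)\psi_l\rangle|}{2\omega_k\omega_l}.
\]
Conjugation by $\mathrm{diag}(I,-I)$ maps $J(cI+S)$ to $J(-cI+S)$, so $\Gamma$ is even. Halving \eqref{Eq:Pencil} gives \eqref{Eq:SumRule}.

Finally, $\Gamma$ is continuous and nonnegative, and the self-adjoint operator $\Omega a+a^*\Omega$ annihilates constants. So $\Gamma\equiv0$ is equivalent to \eqref{Eq:Action}.
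\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:TRiSK}]
For $K=K^0$,
\[
 (a\phi)_i=\frac1{2A_i}\sum_{e\ni i}M_e\bar v_e(D\phi)_e .
\]
Since $D^TM\bar v=0$, the matrix $Aa$ has zero diagonal and is skew-symmetric, so $a^*=-a$. By Cauchy--Schwarz, $A_i(a\phi)_i^2\le K_i^0(\bar v)\sum_{e\ni i}M_e(D\phi)_e^2$. Summing over $i$ gives $\|a\phi\|\le c_0\|\Omega\phi\|$. Hence $\|S\|=\|b\|\le c_0$, and $\Gamma(c)=0$ for $c>c_0$.

Next,
\[
 \langle\psi_k,(\Omega a-a\Omega)\psi_l\rangle=\frac{\langle\psi_k,(\Lambda a-a\Lambda)\psi_l\rangle}{\omega_k+\omega_l},
 \qquad \omega_k\omega_l(\omega_k+\omega_l)^3\le8\omega_{n-1}^5 .
\]
By \eqref{Eq:SumRule} and the mean value theorem, some $c\in(0,c_0)$ has $\Gamma(c)\ge\pi\|\Lambda a-a\Lambda\|_F^2/(64c_0\omega_{n-1}^5)$. The matrix $X(cI+S)$ is similar to its adjoint, so at most $n-1$ of its $2(n-1)$ eigenvalues contribute to $\Gamma(c)$. This proves \eqref{Eq:Lower}.
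\end{proof}

\section{Proof of Theorem~\ref{Thm:NoGo}}\label{App:NoGo}
We work on the infinite grid, with nodes labeled by $x\in\LL$, and write $e_\xi(x)=e^{i\xi\cdot x}$. For a periodic operator $T$ of finite range, the Bloch matrix $T(\xi)=e_{-\xi}Te_\xi$ acts on $N\LL$-periodic functions and is analytic in $\xi$. For small $\sigma$, the entries of $A$ and $M$ are real analytic in $\sigma$.

When $\sigma=0$, the operator $\Lambda$ is a convolution with symbol
\[
 \lambda_0(\xi)=\frac43\sum_{k=1}^3\big(1-\cos(\xi\cdot t_k)\big)=|\xi|^2+O(|\xi|^4).
\]

\begin{proof}
\emph{Step 1: Choice of $\mathcal N$.} At $\sigma=0$ and $\xi=0$, the lowest eigenvalue of $\Lambda(\xi)$ is simple. We can therefore choose $\varrho>0$ and a ball $\mathcal N$ such that it stays simple for $|\xi|<\varrho$ and $\sigma\in\mathcal N$. This eigenvalue $\lambda_1(\xi)\ge0$ and its eigenprojection $P(\xi)$ are analytic in $(\xi,\sigma)$, and $\lambda_1(0)=0$. After shrinking $\mathcal N$, the Hessian of $\lambda_1$ at $\xi=0$ is positive definite.

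Set $\Psi_\xi=e_\xi P(\xi)\one$. For $\sigma=0$ this is $e_\xi$. A nonzero trigonometric polynomial cannot vanish on a disc. So, for $\sigma=0$, the restrictions of the $\Psi_\xi$ with $|\xi|<\varrho$ span all functions on any finite set of nodes. Choosing a finite basis shows that this persists for small $\sigma$. We shrink $\mathcal N$ so that it holds for every graph ball of radius $r+1$. Up to periodicity, there are only $N^2$ such balls.

\medskip\noindent
\emph{Step 2: Stability forces commutation.} Let $\sigma\in\mathcal N$, and suppose that (a) fails for some scheme and some $U\ne0$. We claim that, on the infinite grid,
\begin{equation}\label{Eq:Comm}
 a^*=-a,\qquad \Lambda a=a\Lambda .
\end{equation}
By Theorem~\ref{Thm:Sum}, condition \eqref{Eq:Action} holds on every torus $\mathbb R^2/mN\LL$. The wavenumbers of these tori are dense, and $\Omega(\xi)=\Lambda(\xi)^{1/2}$ is continuous. So $\Omega(\xi)a(\xi)+a(\xi)^*\Omega(\xi)=0$ for all real $\xi$.

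For $|\xi|<\varrho$, write $\Omega=\sqrt{\lambda_1}\,P+\Omega'$ with $\Omega'=\Omega(I-P)$. The matrix $\Omega'$ is analytic in $\xi$, because the other eigenvalues of $\Lambda(\xi)$ are positive. Restrict to a line $\xi=s\eta$ with $|\eta|=1$. Near $s=0$ we have $\sqrt{\lambda_1}=|s|\chi(s)$, with $\chi$ analytic and positive. Thus
\[
 |s|\chi(s)\,(Pa+a^*P)+(\Omega'a+a^*\Omega')=0 .
\]
The identity for $s>0$ continues analytically to $s<0$, where the same identity holds with the opposite sign in the first term. Both terms therefore vanish near $s=0$, and then for $|s|<\varrho$ by analyticity:
\[
 Pa+a^*P=0,\qquad \Omega'a+a^*\Omega'=0\qquad(|\xi|<\varrho).
\]
Multiplying the first equation on the right by $I-P$ gives $Pa(I-P)=0$. Multiplying the second on the right by $P$ gives $\Omega'aP=0$, that is, $(I-P)aP=0$. So $a$ commutes with $P$. It follows that $(a+a^*)P=0$ and $(\Lambda a-a\Lambda)P=0$.

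In other words, $a+a^*$ and $\Lambda a-a\Lambda$ annihilate every $\Psi_\xi$ with $|\xi|<\varrho$. Each row of these operators is supported in a ball of radius $r+1$. Step 1 now gives \eqref{Eq:Comm}.

We also have $a\ne0$. Indeed, $a$ maps the function $U\cdot(x+\sigma(x))$ to $\mK\bar v=2K(\bar v)$. By (C1), the area-weighted sum of $2K(\bar v)$ over one period is $\bar v^TM\bar v>0$.

\medskip\noindent
\emph{Step 3: One displaced node.} Regard \eqref{Eq:Comm} as a finite homogeneous linear system for the entries of a real $N\LL$-periodic operator $a$ of range $r$. Let $\mathcal Z$ be the set of $\sigma\in\mathcal N$ for which it has a nonzero solution. By Step 2, part (a) holds for every $\sigma\in\mathcal N\setminus\mathcal Z$.

Let $\sigma_\epsilon$ equal $\epsilon t_1$ on $N\LL$ and zero elsewhere. Suppose that $\sigma_\epsilon\in\mathcal Z$ along a sequence of nonzero $\epsilon\to0$. Normalize the solutions $a_\epsilon$ and pass to a limit $a_0\ne0$, which solves \eqref{Eq:Comm} for $\sigma=0$.

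Since $\lambda_1$ is simple, $e_\xi$ is an eigenfunction of $a_0$ for $|\xi|<\varrho$. So $\sum_ya_0(x,x+y)e^{i\xi\cdot y}$ does not depend on $x$, and $a_0$ is a convolution. Let $\mu(\xi)$ be its symbol.

Write $\Lambda_\epsilon=\Lambda_0+\epsilon\Lambda'+O(\epsilon^2)$, and let $A'$ and $M'$ be the derivatives of $A$ and $M$ at $\epsilon=0$. Take $\xi$ such that $e_\xi$ is $N\LL$-periodic, and form bilinear products over one period. The matrix $\Lambda_0$ is symmetric and has $e_\xi$ as an eigenvector, so
\[
 e_\xi^T(\Lambda_0a_\epsilon-a_\epsilon\Lambda_0)e_\xi=0 .
\]
Subtract this from $e_\xi^T(\Lambda_\epsilon a_\epsilon-a_\epsilon\Lambda_\epsilon)e_\xi=0$, divide by $\epsilon$, and let $\epsilon\to0$. Since $a_0^T=-a_0$, we obtain $2\mu(\xi)\,e_\xi^T\Lambda'e_\xi=0$.

Differentiating $A\Lambda=D^TMD$ shows that $\frac{\sqrt3}2e_\xi^T\Lambda'e_\xi=\beta(\xi)$, where
\[
 \beta(\xi)=\sum_eM_e'\,(De_\xi)_e^2-\lambda_0(\xi)\sum_xA_x'\,e^{2i\xi\cdot x}.
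\]
The sums run over the edges and vertices of the six triangles at the origin, since no other weights in the period change. Thus $\beta$ is a trigonometric polynomial whose frequencies lie within graph distance 3 of the origin.

The frequency $3t_1$ occurs only in the second term, with coefficient $\frac23A'_{t_1}$. The face between the nodes $0$ and $t_1$ has length $1/\sqrt3$ and moves toward $t_1$ by $\epsilon/2$. So $A'_{t_1}=-1/(2\sqrt3)$, and $\beta\not\equiv0$.

The product $\mu\beta$ has degree at most $r+3$ in each of the variables $\xi\cdot t_1$ and $\xi\cdot t_2$. It vanishes whenever both are multiples of $2\pi/N$. As $N\ge2(r+3)+1$, it vanishes identically. Hence $\mu\equiv0$, which contradicts $a_0\ne0$. So $\sigma_\epsilon\notin\mathcal Z$ for all small $\epsilon\ne0$.

\medskip\noindent
\emph{Step 4: Genericity and scaling.} The set $\mathcal Z$ is the zero set of the sum of the squares of the maximal minors of the system \eqref{Eq:Comm}. This function is real analytic on the ball $\mathcal N$, and by Step 3 it is not identically zero. Hence $\mathcal Z$ has measure zero, and (a) is proved.

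Shrinking by $d$ replaces $A$, $B$, $\bar v$ and $K(v)$ by $d^2A$, $d^2B$, $d\bar v$ and $K(v/d)$, and leaves $M$, $R$ and $Q$ unchanged. In the variables $v/d$ and $t/d$, the new system \eqref{Eq:Lin} is the old one with $f$ replaced by $fd$. By (a) and the continuity of eigenvalues, it has an eigenvalue with real part at least some $\kappa>0$ for all small $d$. Returning to the time $t$ gives (b).
\end{proof}

\end{document}
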